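\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\ov}{\overline}
\newcommand{\prob}{{\mathsf{Pr}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{ques}{Question}
\newtheorem{defi}{Definition}

\title{The least number of lines in a hypergraph\\ and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Chen and Miao studied the least total number of lines in a 3-uniform hypergraph on $n$ points
and in its complement, and placed it between $\Omega(n)$ and $O(n \log n)$.
We settle this Nordhaus-Gaddum problem: the minimum is $n \log_2 n - \Theta(n)$.
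The lower bound holds for any family of sets in which every pair of points is the difference of two nested members.
We also show that the minimum is $\Theta(n^{3/2})$ for hypergraphs induced by metric spaces,
and $O(n^{7/4})$ for those induced by graphs. For trees and for Euclidean spaces it is known to be quadratic.
\end{abstract}

A well-known consequence of a theorem of De Bruijn and Erd\H{o}s~\cite{DBE} is that $n$ points in the plane,
not all collinear, determine at least $n$ lines. Chen and Chv\'atal~\cite{CC} asked whether the same is true in
every metric space. Since lines depend only on which triples are collinear, they also defined lines in an arbitrary
3-uniform hypergraph. There the lines can be very few. If no line contains all the points,
their number is at least $(2-o(1))\log_2 n$ (\cite{ABCCCM}), but it can be as small as $\exp(O(\sqrt{\log n}))$ (\cite{CC}).

Following the tradition of Nordhaus and Gaddum~\cite{NG}, Chen and Miao~\cite{CM} considered a hypergraph together
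with its complement, and showed that the two cannot both have so few lines. They determined the least product of the
two numbers of lines, which is $\binom{n}{2}$. For the least sum $m(n)$ they proved
\[ 2\sqrt{\binom{n}{2}} \;\leq\; m(n) \;\leq\; n \lceil \log_2 n \rceil , \]
and left the order of $m(n)$ open. We know of no later improvement of either bound.
They also treated two classes of metric spaces, and in both the sum is quadratic: its minimum is $n^2/6 + O(n)$ for
Euclidean spaces and $n^2/4 + O(n)$ for trees.

In this work we close the gap. We prove that, for all $n \geq 3$,
\[ n \log_2 n - 65 n \;\leq\; m(n) \;\leq\; n \log_2 n - n/10 . \]

The quantity $n \log_2 n$ is familiar from a theorem of Hansel~\cite{Hansel} and of Katona and Szemer\'edi~\cite{KS}:
if bipartite graphs cover the edges of $K_n$, then the sum of their orders is at least $n \log_2 n$.
The lines of a hypergraph and of its complement do give such a cover, with one line for each vertex of each bipartite graph.
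The difficulty is that one line may serve many of these graphs. We show that the large bipartite graphs share no lines
once a few points are discarded, and that the pairs they leave uncovered form a sparse graph.
Repeating this on smaller and smaller scales gives the lower bound with a linear error.

Section \ref{sect.general} contains the definitions and two general tools.
The bounds on $m(n)$ are proved in Sections \ref{sect.ub} and \ref{sect.lb}.
We then turn to metric spaces. In Section \ref{sect.metric_ub} we construct metric spaces where the sum is
$O(n^{3/2})$, and graphs where it is $O(n^{7/4})$. In Section \ref{sect.metric_lb} we prove that the sum is
$\Omega(n^{3/2})$ in every metric space. So the order is determined for metric spaces too, while for graphs a gap remains.

\section{Definitions and general observations}\label{sect.general}

Throughout, $V$ is a set of $n$ {\em points}, and logarithms have base 2. We write $uv$ for the pair $\{u, v\}$.
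We write $T + b$ for $T \cup \{b\}$ when $b \notin T$, and $T - a$ for $T \setminus \{a\}$ when $a \in T$.

A {\em hypergraph} on $V$ is a family $H \subseteq \binom{V}{3}$; its members are the {\em collinear} triples.
Its {\em complement} is $\binom{V}{3} \setminus H$. The {\em core} and the {\em line} of a pair $uv$ are
\[ S(uv) = \{ w : \{u, v, w\} \in H \} \quad \text{and} \quad \ov{uv} = S(uv) \cup \{u, v\} . \]
Let $m(H)$ be the number of distinct lines of $H$ plus the number of distinct lines of its complement,
and let $m(n)$ be the minimum of $m(H)$ over all hypergraphs on $n$ points. As in \cite{CM}, a line may be the whole of $V$.
The line of $uv$ in the complement is $V \setminus S(uv)$, so we have

\begin{fact}\label{fact.cores} $m(H)$ is the number of lines of $H$ plus the number of cores of $H$.
\end{fact}

In a metric space $(V, \rho)$, we write $[abc]$ when $a$, $b$, $c$ are distinct and $\rho(a, b) + \rho(b, c) = \rho(a, c)$.
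The triples $\{a, b, c\}$ with $[abc]$ form the hypergraph {\em induced} by the space.
A connected graph induces a hypergraph through its shortest path metric.

Our main lower bound uses only one property of lines and cores.

\begin{defi} A {\em system} on $V$ is a pair $(\cL, \cS)$ of families of subsets of $V$.
Its {\em members} are the sets in $\cL$ and the sets in $\cS$; a set in both families counts as two members.
The system {\em realizes} a graph $G$ on $V$ if for every edge $uv$ of $G$ there are $L \in \cL$ and $S \in \cS$ such that
$S \subseteq L$ and $L \setminus S = \{u, v\}$.
\end{defi}

Given a system that realizes $G$, we fix one such $L$ and $S$ for each edge $uv$ of $G$, and join them by an edge with
{\em label} $uv$. This gives a simple bipartite graph $\Gamma$ on the members, in which different edges have different labels.
The lines and the cores of a hypergraph $H$ form a system with $m(H)$ members that realizes $K_n$.
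For this system, the edge with label $uv$ always joins $\ov{uv}$ and $S(uv)$.

\begin{defi} For a system $(\cL, \cS)$ and a set $T \subseteq V$, let
\[ A_T = \{ a \in T : T - a \in \cS \}, \qquad B_T = \{ b \notin T : T + b \in \cL \} . \]
We say that $T$ {\em touches} the members $T - a$ of $\cS$ and the members $T + b$ of $\cL$.
A {\em fan} is a star in $\Gamma$ such that a single set $T$ touches all of its vertices.
\end{defi}

Note that $A_T$ and $B_T$ are disjoint. The next lemma is a variant of the usual halving argument that bounds the
number of edges in a subgraph of a hypercube.

\begin{lem}\label{lem.fans} Let $\Gamma'$ be a subgraph of $\Gamma$ on $f$ members, and suppose that each point is in the labels of
at most $D$ edges of $\Gamma'$, where $D \geq 1$. Then the edges of $\Gamma'$ can be partitioned into at most $f(\log D + 3)$ fans.
\end{lem}

\begin{proof} Start with one part containing all $f$ members. As long as some part $P$ contains an edge of $\Gamma'$,
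pick a point $w$ in the label of this edge, and split $P$ into the members that contain $w$ and those that do not.
Both new parts are non-empty; let $s$ be the size of the smaller one.

The edges between the two new parts have $w$ in their labels, so there are at most $D$ of them.
Group them according to their end $X$ in the smaller part. If an edge $LS$ has label $vw$, then
$L - w = S + v$ and $S + w = L - v$. So the set $X \sd \{w\}$ touches both ends of every edge in the group of $X$,
and the group is a fan. The split produces at most $\min(s, D)$ fans, and we pay for them by charging $\min(1, D/s)$
to each member of the smaller part.

From one charge of a given member to the next, the value of $s$ is at least halved. So the member pays at most
$\sum_{j \geq 0} \min(1, D/2^j) \leq \log D + 3$ in total.
\end{proof}

Our second tool is K\"orner's graph entropy (\cite{Korner}), in the form given in \cite{CKLMS}. For a graph $G$ on $V$, let
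\[ h(G) = \inf_I \sum_{v \in V} \log \frac{1}{\prob(v \in I)} , \]
where $I$ ranges over the random stable sets of $G$. This is $n$ times the entropy of $G$ under the uniform distribution.
Parts (a)--(d) of the following are standard, and (a)--(c) give the entropy proof of Hansel's theorem.

\begin{fact}\label{fact.entropy} Let $G$, $G_1$, and $G_2$ be graphs on $V$, and let $\lambda$ be a positive integer.

(a) $h(K_n) \geq n \log n$.

(b) If $E(G) \subseteq E(G_1) \cup E(G_2)$, then $h(G) \leq h(G_1) + h(G_2)$.

(c) If all the edges of $G$ are between two disjoint sets $A$ and $B$, then $h(G) \leq |A| + |B|$.

(d) If all the degrees in $G$ are less than $2^\lambda$, then $h(G) \leq \lambda n$.

(e) If all the degrees in $G$ are less than $2^\lambda$, and a set $Z$ of at most $\varepsilon n$ points meets every edge,
where $0 < \varepsilon \leq 1/2$, then
\[ h(G) \leq \varepsilon n \, (\lambda + \log(1/\varepsilon) + 2) . \]
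\end{fact}

\begin{proof} (a) In $K_n$ the probabilities $\prob(v \in I)$ add up to at most 1, and $\log(1/x)$ is convex.

(b) Intersect two independent random stable sets, one of $G_1$ and one of $G_2$.

(c) Let $I$ be $V \setminus A$ or $V \setminus B$, each with probability $1/2$.

(d) Color $G$ properly with $2^\lambda$ colors, and let $I$ be the class of a uniformly random color.

(e) With probability $\varepsilon$ choose $I$ as in (d), and otherwise let $I = V \setminus Z$. A point of $Z$ contributes at most
$\lambda + \log(1/\varepsilon)$, and any other point at most $\log(1/(1-\varepsilon)) \leq 2\varepsilon$.
\end{proof}

\section{Lines in hypergraphs --- upper bound}\label{sect.ub}

The construction in this section is due to Chen and Miao. We only observe that it saves a linear number of lines
if the recursion is stopped a little early.

\begin{lem}\label{lem.recursion} (\cite{CM}) $m(n_1 + n_2) \leq m(n_1) + m(n_2) + n_1 + n_2$.
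\end{lem}

\begin{proof} Take optimal hypergraphs on disjoint sets $V_1$ and $V_2$, and add all the triples with two points in $V_1$ and one in $V_2$.
The line and the core of a pair in $V_1$ both gain the set $V_2$; those of a pair in $V_2$ do not change.
A pair $ab$ with $a \in V_1$ and $b \in V_2$ has line $V_1 + b$ and core $V_1 - a$.
\end{proof}

\begin{thm}\label{thm.ub} $m(n) \leq n \log n - n/10$ for all $n \geq 3$.
\end{thm}

\begin{proof} Let $e(n) = (k+1)n - 2^k$ for $2^{k-1} \leq n \leq 2^k$; when $n$ is a power of 2, both choices of $k$ give the same value.
Then $e(n) = e(\lfloor n/2 \rfloor) + e(\lceil n/2 \rceil) + n$.
For $n = 3, 4, 5$, the complete hypergraph shows that $m(n) \leq \binom{n}{2} + 1 = e(n) - 1$.
By Lemma \ref{lem.recursion} and induction, $m(n) \leq e(n) - n/5$ for all $n \geq 3$.
Finally, if $2^k = 2^\theta n$, then $e(n) = n \log n + (1 + \theta - 2^\theta) n$, and $1 + \theta - 2^\theta < 1/10$ for all $\theta$.
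\end{proof}

\section{Lines in hypergraphs --- lower bound}\label{sect.lb}

In this section we fix a system $(\cL, \cS)$ that realizes a graph $G$, together with the graph $\Gamma$.

\begin{defi} Let $\cT$ be a family of subsets of $V$, which we call {\em centers}. A member is {\em free} if no center touches it,
and $f(\cT)$ is the number of free members. Let
\[ Z(\cT) = \bigcup \left\{ T \sd T' : T, T' \in \cT, \; |T \sd T'| \leq 6 \right\} . \]
For a set $Z$ with $Z(\cT) \subseteq Z \subseteq V$, the {\em residual graph} $G(\cT, Z)$ is obtained from $G$ by deleting
the edges that meet $Z$ and, for each center $T$, the edges between $A_T$ and $B_T$.
\end{defi}

\begin{lem}\label{lem.Z} $|Z(\cT)| \leq 6 |\cT|$.
\end{lem}

\begin{proof} Join two centers when they differ in at most 6 points, and take a spanning tree in each component of this graph.
If two centers in one component differ at a point, then so do the two ends of some edge on the tree path between them.
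The trees have at most $|\cT|$ edges in total.
\end{proof}

The next lemma says that the pairs covered by new centers are paid for by the members that stop being free.

\begin{lem}\label{lem.pay} Let $\cT \subseteq \cT'$, $Z \supseteq Z(\cT)$, and $Z' \supseteq Z \cup Z(\cT')$.
Let $F$ be the graph on $V$ formed by the edges of $G(\cT, Z)$ that do not meet $Z'$ and are not in $G(\cT', Z')$.
Then $h(F) \leq f(\cT) - f(\cT')$.
\end{lem}

\begin{proof} Each edge of $F$ is between $A_T \setminus Z'$ and $B_T \setminus Z'$ for some $T \in \cT' \setminus \cT$.
By Fact \ref{fact.entropy}(b) and (c), $h(F)$ is at most the number of pairs $(T, x)$ with $T \in \cT' \setminus \cT$ and
$x \in (A_T \cup B_T) \setminus Z'$.

Such a pair gives a member $T \sd \{x\}$ touched by $T$. No other $T' \in \cT'$ touches this member: otherwise $T$ and $T'$ would
differ in exactly two points, one of them $x$, and we would have $x \in Z(\cT')$.
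So different pairs give different members, and each of these members is free for $\cT$ but not for $\cT'$.
\end{proof}

The members that have been used up in this way realize few edges of the residual graph.

\begin{lem}\label{lem.free} Call an edge of $\Gamma$ {\em residual} if its label is an edge of $G(\cT, Z)$.
At most $f(\cT)$ residual edges have an end that is not free.
\end{lem}

\begin{proof} Let $LS$ be a residual edge with label $uv$, so $u, v \notin Z$. Suppose $L = T + b$ for a center $T$.
If $b = u$, then $S = T - v$, and $uv$ is between $A_T$ and $B_T$, which is impossible. Similarly $b \neq v$. So
\begin{equation}\label{eq.up}
T \setminus S = \{u, v\} \quad \text{and} \quad |T \sd S| = 3 .
\end{equation}
In the same way, if $S = T' - a$ for a center $T'$, then $a \notin \{u, v\}$, and
\begin{equation}\label{eq.down}
L \setminus T' = \{u, v\} \quad \text{and} \quad |T' \sd L| = 3 .
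\end{equation}
If both happen, then $u \in T \setminus T'$ and $|T \sd T'| \leq 4$, so $u \in Z(\cT)$, a contradiction.
Thus every residual edge has a free end. It remains to show that a free member has at most one residual edge
to members that are not free.

Suppose $S \in \cS$ has residual edges to members touched by centers $T_1$ and $T_2$. By (\ref{eq.up}), their labels are
$T_1 \setminus S$ and $T_2 \setminus S$, and $|T_1 \sd T_2| \leq 6$. So $T_1$ and $T_2$ agree outside $Z$.
Both labels avoid $Z$, hence they are equal, and the two edges are the same.
For a member of $\cL$ we argue in the same way, using (\ref{eq.down}).
\end{proof}

\begin{defi} A pair $(\cT, Z)$ with $Z \supseteq Z(\cT)$ is {\em $\lambda$-good} if $|\cT| \leq n / \lambda^2$ and all the degrees in
$G(\cT, Z)$ are less than $2^\lambda$.
\end{defi}

\begin{lem}\label{lem.induction} If $\lambda \geq 64$ is a power of 2 and $(\cT, Z)$ is $\lambda$-good, then
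\[ h(G(\cT, Z)) \leq f(\cT) + \left( 65 - \frac{32}{\lambda} \right) n . \]
\end{lem}

\begin{proof} We use induction on $\lambda$. By Fact \ref{fact.entropy}(d), $h(G(\cT, Z)) \leq \lambda n$.
This is enough when $\lambda = 64$, and also when $f(\cT) \geq \lambda n$. So we assume $\lambda \geq 128$ and $f(\cT) < \lambda n$.

As long as some subset of $V$ touches at least $\lambda^3$ members that are still free, add it to the centers.
Let $\cT'$ be the final family. We have added at most $f(\cT) / \lambda^3 < n / \lambda^2$ centers, so $|\cT'| \leq 2n / \lambda^2$.
Let $Z_1 = Z \cup Z(\cT')$. By Lemma \ref{lem.Z}, $|Z_1 \setminus Z| \leq 12 n / \lambda^2$.

We count the edges of $G(\cT', Z_1)$, which is a subgraph of $G(\cT, Z)$. Among the corresponding edges of $\Gamma$,
at most $f(\cT')$ have an end that is not free, by Lemma \ref{lem.free}. By Lemma \ref{lem.fans} with $D = 2^\lambda$,
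the others form at most $(\lambda + 3) f(\cT')$ fans on the free members. By the choice of $\cT'$, each of these fans has fewer than
$\lambda^3$ edges. So the number of edges of $G(\cT', Z_1)$ is at most
\[ f(\cT') + (\lambda^3 - 1)(\lambda + 3) f(\cT') \;\leq\; \lambda^3 (\lambda + 3) f(\cT) \;\leq\; 2 \lambda^5 n . \]
Therefore at most $4n / \lambda^2$ points have degree $\lambda^7$ or more in this graph. Add them to $Z_1$, and call the result $Z'$. Then
\[ |Z' \setminus Z| \leq 16 n / \lambda^2 . \]
The degrees in $G(\cT', Z')$ are less than $\lambda^7$, and $\lambda^7 \leq 2^{\lambda/2}$ because $\lambda \geq 128$.
Also $|\cT'| \leq n / (\lambda/2)^2$. So $(\cT', Z')$ is $(\lambda/2)$-good.

Now divide the edges of $G(\cT, Z)$ into three graphs.
\begin{itemize}
\item The edges that meet $Z' \setminus Z$. By Fact \ref{fact.entropy}(e) with $\varepsilon = 16/\lambda^2$, this graph has
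$h \leq 16 \lambda^{-2} (\lambda + 2 \log \lambda - 2) n \leq 32 n / \lambda$.
\item The edges of $G(\cT', Z')$. By induction, $h \leq f(\cT') + (65 - 64/\lambda) n$.
\item The remaining edges. By Lemma \ref{lem.pay}, $h \leq f(\cT) - f(\cT')$.
\end{itemize}
The three bounds add up to $f(\cT) + (65 - 32/\lambda) n$, and Fact \ref{fact.entropy}(b) completes the proof.
\end{proof}

\begin{thm}\label{thm.system} A system that realizes a graph $G$ on $n$ points has at least $h(G) - 65n$ members.
\end{thm}

\begin{proof} Take $\cT = \emptyset$ and $Z = \emptyset$. Every member is free, the residual graph is $G$,
and the pair is $\lambda$-good whenever $2^\lambda \geq n$. Now apply Lemma \ref{lem.induction}.
\end{proof}

\begin{thm}\label{thm.main} $m(n) \geq n \log n - 65 n$. Hence $m(n) = n \log n - \Theta(n)$.
\end{thm}

\begin{proof} The lines and cores of any hypergraph realize $K_n$. So the inequality follows from Fact \ref{fact.cores},
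Theorem \ref{thm.system}, and Fact \ref{fact.entropy}(a). The matching upper bound is Theorem \ref{thm.ub}.
\end{proof}

\section{Lines in metric spaces --- upper bounds}\label{sect.metric_ub}

\begin{defi} Let $m_{\rm met}(n)$ and $m_{\rm gr}(n)$ be the minimum of $m(H)$ over the hypergraphs induced by metric spaces
on $n$ points and by connected graphs on $n$ vertices, respectively.
\end{defi}

\begin{thm}\label{thm.metric_ub} $m_{\rm met}(n) \leq (1 + o(1)) n^{3/2}$.
\end{thm}

\begin{proof} Let $q = \lceil \sqrt{n} \rceil$. Take the points $(i, s)$ with $1 \leq i, s \leq q$, and let the {\em row} $R_i$ consist of the
points with first coordinate $i$. Define a symmetric function $\rho$ by
\[ \rho((i, s), (i, s')) = |s - s'|, \qquad \rho((i, s), (j, s')) = 2q + s \;\; \text{ for } i < j . \]
For three points in one row, and for two points in one row and a third in a later row, one distance is the sum of the other two.
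Two points in one row are equally far from any point in an earlier row, and closer than that to each other.
Three points in different rows have all their distances in $(2q, 3q]$. In the last two cases the triangle inequalities are strict.
So $\rho$ is a metric, and only the triples of the first two kinds are collinear.

A pair in $R_i$ has line $R_i \cup \dots \cup R_q$. So the pairs inside rows give at most $q$ lines and $q \binom{q}{2}$ cores.
A pair $ab$ with $a \in R_i$ and $b$ in a later row has line $R_i + b$ and core $R_i - a$.
These pairs give at most $q \binom{q}{2}$ lines and $q^2$ cores. The total is at most $q^3 + q$.

Finally, keep any $n$ of the points. The lines and cores of this subspace are intersections of old lines and cores with it,
so their number does not increase.
\end{proof}

The same idea works in a graph, at the price of some auxiliary vertices.

\begin{thm}\label{thm.graph_ub} $m_{\rm gr}(n) \in O(n^{7/4})$.
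\end{thm}

\begin{proof} Let $q \geq 2$. For $1 \leq i \leq q$ we build a {\em block} as follows. For each $0 \leq k \leq q^2$, take a path $P_{ik}$
with vertices $(i, 1, k), \dots, (i, q, k)$ in this order. Join a vertex $r_i$ to all the vertices $(i, 1, k)$.
Call $(i, s, 0)$ a {\em hub}, and call $(i, s, k)$ with $k \geq 1$ a {\em main} vertex.
Join each main vertex $(i, s, k)$ to its hub $(i, s, 0)$. Join a vertex $c_i$ to each hub of the block by a new path of length $q$,
called a {\em spoke}.

To connect the blocks, join $r_i$ to $c_j$ by a new path of length $3q$ for each $i < j$.
The graph has $q^4$ main vertices and $O(q^3)$ other vertices. Choose the largest $q$ for which it has at most $n$ vertices,
and attach $O(q^3)$ leaves to $c_1$ so that it has exactly $n$.

There are $O(q^7)$ pairs that contain a vertex which is not main, or that consist of two main vertices in the same block.
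They give $O(q^7)$ lines and cores. Now consider main vertices $a = (i, s, k)$ and $b = (j, s', k')$ with $i < j$.
Inside block $i$, the only shortest path from $a$ to $r_i$ follows $P_{ik}$ and has length $s$.
Inside block $j$, the only shortest path from $c_j$ to $b$ follows a spoke to the hub of $b$, and has length $q + 1$.
With the connecting path from $r_i$ to $c_j$, they form a path $Q$ of length $s + 4q + 1 < 6q$.
A path that uses two connecting paths is longer, so $Q$ is the only shortest path from $a$ to $b$.

No neighbor of $b$ is farther from $a$ than $b$ is, since all of them are within distance $q + 1$ of $c_j$.
So there is no $z$ with $[abz]$. A vertex of $P_{ik}$ and its hub are equally far from $b$.
So the vertices $z$ with $[zab]$ are exactly the $(i, t, k)$ with $t > s$.
Thus $\ov{ab}$ consists of the vertices of $Q$ and of $P_{ik}$. This line is determined by $i$, $k$, and $b$,
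so there are at most $q^7$ such lines. The core $S(ab)$ is determined by $a$ and the hub of $b$,
so there are at most $q^6$ such cores. Since $q^4 \leq n$, the total is $O(n^{7/4})$.
\end{proof}

\section{Lines in metric spaces --- lower bound}\label{sect.metric_lb}

We first show that, if $m(H)$ is small, then many pairs through one point have the same line. This holds in any hypergraph.
We need an estimate of Kruskal-Katona type, which comes from the standard induction on a coordinate.

\begin{lem}\label{lem.steps} Let $\cX$ and $\cY$ be families of sets. Call $(X, Y) \in \cX \times \cY$ a {\em step} if $Y = X + w$ for some point $w$.
If $|\cX| + |\cY| < \binom{p+q}{p}$, then there are at most $p|\cX| + q|\cY|$ steps.
\end{lem}

\begin{proof} Repeatedly delete a set of $\cX$ that is in fewer than $p$ steps, or a set of $\cY$ that is in fewer than $q$ steps.
If everything gets deleted, we are done. So it is enough to prove the following: if the two families are not both empty,
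every set of $\cX$ is in at least $p$ steps, and every set of $\cY$ is in at least $q$ steps, then $|\cX| + |\cY| \geq \binom{p+q}{p}$.

This is clear when $p = 0$ or $q = 0$. Otherwise there is a step $(X, X + w)$. The sets that contain $w$ satisfy the hypothesis
for $(p, q-1)$, and the sets that do not contain $w$ satisfy it for $(p-1, q)$. By induction there are at least
$\binom{p+q-1}{p} + \binom{p+q-1}{p-1} = \binom{p+q}{p}$ sets.
\end{proof}

\begin{lem}\label{lem.star} Let $n$ be large enough, and let $H$ be a hypergraph on $V$ with $m(H) = N \leq n^{3/2}$.
For every $U \subseteq V$ with $|U| \geq n/2$, there are $b \in U$ and $A \subseteq U - b$ such that $|A| \geq n^2 / (130 N)$ and
the lines $\ov{ab}$, $a \in A$, are all equal.
\end{lem}

\begin{proof} Let $t$ be the largest size of a set $A \subseteq U - b$, over all $b \in U$, for which the lines $\ov{ab}$ are all equal.
Take the system $(\cL, \cS)$ of lines and cores of $H$, and let $\Gamma'$ consist of the edges of $\Gamma$ whose labels lie in $U$.
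It has at least $(1/8 - o(1)) n^2$ edges. By Lemma \ref{lem.fans}, there is a family $\cT$ of at most $N(\log n + 3)$ sets
such that each edge of $\Gamma'$ can be assigned to a set $T \in \cT$ that touches both of its ends.

Let $k = \lceil n^{1/5} \rceil$. For large $n$ we have $N + |\cT| < \binom{k+8}{8}$. Lemma \ref{lem.steps}, applied to $\cS$ and $\cT$, gives
\[ \sum_{T \in \cT} |A_T| \leq 8N + k|\cT| . \]
At most $|A_T||B_T|$ edges are assigned to $T$. So the sets $T$ with $|B_T| \leq 2k$ receive at most
$2k(8N + k|\cT|) = O(n^{19/10} \log n)$ edges in total.

Let $\cT'$ consist of the other sets of $\cT$, and let $\beta = \sum_{T \in \cT'} |B_T|$. Lemma \ref{lem.steps}, applied to $\cT'$ and $\cL$, gives
$\beta \leq k|\cT'| + 8N \leq \beta/2 + 8N$, so $\beta \leq 16N$. For $b \in B_T$, an edge at the line $T + b$ that is assigned to $T$
has a label $ab \subseteq U$ with $\ov{ab} = T + b$. There are at most $t$ such edges.
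Hence $16 N t \geq (1/8 - o(1)) n^2$.
\end{proof}

Now we use the metric. For graphs in which no line properly contains another (other than paths, complete graphs, and $C_4$),
it was shown in \cite{CHMY} that no three points of such a set $A$ are collinear, so that its pairs have distinct lines.
A related argument appears in \cite{ACHKS}. In a general metric space the pairs of $A$ may have very few lines,
but then they have many cores.

\begin{defi} Let $W \subseteq V$. The {\em traces} of a pair $uv \subseteq W$ are $\ov{uv} \cap W$ and $S(uv) \cap W$.
A set $F$ of pairs in $W$ is {\em separated} if each pair in $F$ has a trace that is not a trace of any other pair in $F$.
\end{defi}

\begin{lem}\label{lem.separated} In a metric space, let $b \notin A$, and suppose that the lines $\ov{ab}$, $a \in A$, are all equal.
Then some $W \subseteq A$ contains a separated set of at least $|A|(|A| - 4)/32$ pairs.
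\end{lem}

\begin{proof} We may assume $|A| \geq 4$. Write $\|a\| = \rho(b, a)$, and write $a < a'$ when $[baa']$.
By the triangle inequality this is a partial order on $A$. Any two points $a$, $a'$ of $A$ are collinear with $b$, because
$a' \in \ov{a'b} = \ov{ab}$. So
\[ \rho(a, a') = \begin{cases} \|a'\| - \|a\| & \text{if } a < a', \\ \|a\| + \|a'\| & \text{if $a$ and $a'$ are incomparable.} \end{cases} \]
Two points $a'$ and $a''$ above $a$ must be comparable, since $\rho(a', a'') \leq \|a'\| + \|a''\| - 2\|a\|$.
Thus the Hasse diagram is a forest, rooted at the maximal points. A triple in $A$ has one of four types, and the formula for $\rho$
tells us whether it is collinear.
\begin{enumerate}
\item A chain is collinear.
\item A triple with exactly one comparable pair is collinear; the lower point of that pair is in the middle.
\item An antichain is not collinear, as its distances have the form $x + y$, $y + z$, $z + x$ with $x, y, z > 0$.
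\item If $a$ and $a'$ are incomparable and both are below $c$, then the triangle inequality gives $\|c\| \geq \|a\| + \|a'\|$.
The triple is collinear exactly when equality holds.
\end{enumerate}

{\em Case 1:} At least $|A|/4$ points are minimal. Let $W$ be the set of minimal points.
Each pair $uv$ in $W$ has traces $\{u, v\}$ and $\emptyset$. So the set of all $\binom{|W|}{2}$ pairs is separated, and it is large enough.

{\em Case 2:} Fewer than $|A|/4$ points are minimal. Then fewer than $|A|/4$ points have two or more children in the forest,
so more than $|A|/2$ points have exactly one child. The edges from these points to their children form disjoint paths,
and therefore contain a matching $x_1 y_1, \dots, x_r y_r$ with $r \geq |A|/4$, where $x_i$ is the only child of $y_i$.
Any point of $A$ other than $x_i$ and $y_i$ is above both of them, below both, or incomparable to both.

Let $W = \{x_1, y_1, \dots, x_r, y_r\}$, and consider a pair $x_i x_j$. The triple $\{x_i, y_i, x_j\}$ has type 1 or 2,
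so $y_i \in \ov{x_i x_j}$. Similarly $y_j \in \ov{x_i x_j}$.
For $k \notin \{i, j\}$, the triples $\{x_i, x_j, x_k\}$ and $\{x_i, x_j, y_k\}$ have the same type.
If it is type 4, then neither is collinear. Indeed, one of the two lower points is $x_i$ or $x_j$, say $x_i$.
The inequality of type 4 still holds when $x_i$ is replaced by $y_i$, and $\|x_i\| < \|y_i\|$, so it is strict for $x_i$.

Hence, for every $k$, the line $\ov{x_i x_j}$ contains both or neither of $x_k$ and $y_k$.
The core $S(x_i x_j)$ contains exactly one of them if and only if $k \in \{i, j\}$.
So the $\binom{r}{2}$ pairs $x_i x_j$ form a separated set.
\end{proof}

The last lemma lets us add up the contributions of disjoint sets, even when they share lines or cores.

\begin{lem}\label{lem.forest} In a hypergraph $H$, let $W_1, \dots, W_p$ be disjoint sets of points, and let $F_i$ be a separated set of pairs in $W_i$.
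Then $m(H) \geq |F_1| + \dots + |F_p|$.
\end{lem}

\begin{proof} Let $\Gamma'$ consist of the edges of $\Gamma$ with labels in $F_1 \cup \dots \cup F_p$. Since $\Gamma$ has $m(H)$ vertices,
it is enough to show that $\Gamma'$ is a forest. Let $e$ be the edge with label $uv \in F_i$, and let $R \subseteq W_i$ be a trace of $uv$
that is not a trace of any other pair in $F_i$. Consider the set $P$ of members $X$ with $X \cap W_i = R$.

The edge $e$ has exactly one end in $P$, and the other edges with labels in $F_i$ have none.
The two ends of an edge with label in $F_j$, $j \neq i$, agree on $W_i$, so both or neither are in $P$.
Thus $e$ is the only edge of $\Gamma'$ that leaves $P$, and it lies on no cycle.
\end{proof}

\begin{thm}\label{thm.metric} $m_{\rm met}(n) \geq n^{3/2} / 100$ for all large $n$. Hence $m_{\rm met}(n) \in \Theta(n^{3/2})$.
\end{thm}

\begin{proof} Let $H$ be induced by a metric space, and let $N = m(H)$. We may assume $N \leq n^{3/2}$, so that $t = n^2 / (130N)$ tends to infinity.
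As long as at least $n/2$ points remain, apply Lemma \ref{lem.star} to the set of remaining points, and remove the set $A$ that it gives.
We get disjoint sets $A_1, \dots, A_p$, each of size at least $t$, with more than $n/2$ points in total.
By Lemmas \ref{lem.separated} and \ref{lem.forest},
\[ N \;\geq\; \sum_{i=1}^p \frac{|A_i|(|A_i| - 4)}{32} \;\geq\; \frac{n(t - 4)}{64} \;=\; (1 - o(1)) \frac{n^3}{8320\, N} . \]
This proves the lower bound. The upper bound is Theorem \ref{thm.metric_ub}.
\end{proof}

\section{Discussions}

Theorem \ref{thm.system} depends on the requirement that the two sets realizing a pair are nested.
If any symmetric difference were allowed, then the $n$ singletons would already give all the pairs.

Theorems \ref{thm.ub} and \ref{thm.main} determine the order of the second term of $m(n)$, but not its coefficient,
and we have not tried to optimize the constants. By Lemma \ref{lem.recursion}, the sequence $k - m(2^k)/2^k$ is non-decreasing.
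By Theorem \ref{thm.main} it is bounded, so it converges.

\begin{ques} What is the limit of $k - m(2^k)/2^k$?
\end{ques}

For graphs, Theorems \ref{thm.graph_ub} and \ref{thm.metric} place $m_{\rm gr}(n)$ between $\Omega(n^{3/2})$ and $O(n^{7/4})$.
So the quadratic bound for trees does not extend to all graphs, but we do not know the right exponent.

\begin{ques} What is the order of $m_{\rm gr}(n)$? In particular, does $m_{\rm gr}(n) / n^{3/2}$ tend to infinity?
\end{ques}

\end{document}
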